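\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{claim}{Claim}
\newtheorem{hyp}{Hypothesis}

\begin{document}

\title{On the generic ergodicity of metric relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of \'Alvarez L\'opez and Candel that finite supremum distance on \(C(\R)\), and finite Gromov-Hausdorff distance and quasi-isometry on the Gromov space, are generically ergodic with respect to every Polish action of \(S_\infty\). Their theorem also asserts that the three relations are turbulent. That assertion is shown to fail at the compact metric spaces, and is proved at all other points.
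\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

The isometry classes of pointed proper metric spaces form a Polish space, the Gromov space \(\MM_*\), under pointed Gromov-Hausdorff convergence \cite{Gromov,Petersen}. Large scale geometry provides two equivalence relations over it: \(E_{GH}\), finite Gromov-Hausdorff distance, and \(E_{QI}\), quasi-isometry. A simpler relation of the same kind is \(E_\infty\), which relates two functions in \(C(\R)\) when their difference is bounded.

All three come from \emph{metric relations}. By this we mean a pseudo-metric \(d:X\times X\to[0,\infty]\) on a Polish space \(X\), together with the equivalence relation \(E=\{\,(x,y)\mid d(x,y)<\infty\,\}\). Topological terms refer to the Polish topology unless \(d\) is mentioned. Given an open set \(U\ni x\) and \(\epsilon>0\), the \emph{local class} \(E(x,U,\epsilon)\) is the set of points that can be reached from \(x\) by finitely many steps of \(d\)-length \(<\epsilon\) within \(U\). It contains every \(d\)-continuous path in \(U\) that starts at \(x\). The pair \((d,E)\) is \emph{turbulent} if all classes are dense and meager and all local classes are somewhere dense.

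Let \(S_\infty\) be the Polish group of permutations of \(\N\), acting continuously on a Polish space \(Y\). A map \(\theta:X\to Y\) is \emph{invariant} if it sends each \(E\)-class into an orbit. The relation \(E\) is \emph{generically \(E_{S_\infty}^Y\)-ergodic} if, for every Baire measurable invariant \(\theta\), the preimage of some orbit is residual.

Hjorth \cite[Theorem~3.18]{Hjorth} proved that turbulent actions of Polish groups have this property for all \(Y\). His theorem was extended to Polish groupoids by Hartz and Lupini \cite{HL}. It has a short proof by games, due to Lupini and Panagiotopoulos \cite{LP}, and a proof by forcing, due to Larson and Zapletal \cite{LZ}. However, \(E_{GH}\) and \(E_{QI}\) are not reducible to Polish group actions \cite{AC2}. To handle them, \'Alvarez L\'opez and Candel \cite{AC} developed a Kuratowski-Ulam theory for relations, adapted Hjorth's back-and-forth construction to their metric relations of ``type~I,'' and verified three groups of hypotheses on \(\MM_*\). We know of no other proof of their result. The one given here needs none of that apparatus, and quotes only textbook facts.

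One correction is necessary. Theorem~1.1 of \cite{AC} states that the three relations are (i)~turbulent and (ii)~generically \(E_{S_\infty}^Y\)-ergodic for all \(Y\). Part~(i) is false as stated for the two relations over \(\MM_*\). For instance, the spaces with no point at distance in \([1,2]\) from the base point form an open set. Small steps within that set, starting from the one-point space, only reach spaces of radius \(<1\), and these form a nowhere dense set. We show that the compact spaces are the only exceptions, and we prove part~(ii) in full.

The paper is organized as follows. Section~\ref{s:ergodicity} proves that turbulence implies generic ergodicity when \(d\) is lower semicontinuous and \(d\)-neighborhoods of open sets are open. These two conditions come from the adequate topometric spaces of Ben Yaacov and Melleray \cite{BM}. The proof has two steps: a local zero-one law, and an application of the Baire category theorem that replaces the back-and-forth construction. Section~\ref{s:supremum} treats \(C(\R)\). Section~\ref{s:Gromov} describes \(\MM_*\) by means of partial correspondences, and Sections~\ref{s:GH} and~\ref{s:QI} treat its two relations. The outcome is the following theorem.

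\begin{theorem}\label{t:main}
Let \((d,E)\) be one of \((d_\infty,E_\infty)\), \((d_{GH},E_{GH})\) and \((d_{QI},E_{QI})\).
\begin{enumerate}[\textup{(}i\textup{)}]
\item Every class of \(E\) is dense and meager. For \(d_\infty\), every local class is somewhere dense, so \(d_\infty\) is turbulent. For \(d_{GH}\) and \(d_{QI}\), all local classes of \(M\in\MM_*\) are somewhere dense if and only if \(M\) is not compact.
\item For every Polish \(S_\infty\)-space \(Y\), \(E\) is generically \(E_{S_\infty}^Y\)-ergodic.
\end{enumerate}
\end{theorem}

The non-compact spaces form a saturated dense \(G_\delta\) subset of \(\MM_*\). Thus \(d_{GH}\) and \(d_{QI}\) are turbulent on that subspace, and generically turbulent on \(\MM_*\) in the sense of \cite[Section~4]{AC}.

\section{Turbulence and generic ergodicity}\label{s:ergodicity}

Four facts about Polish spaces will be used freely \cite[8.38, 21.6, 8.26 and 8.41]{Kechris}. A Baire measurable map has a continuous restriction to some dense \(G_\delta\) set. Analytic sets have the Baire property. A set with the Baire property is meager, or else is residual in some non-empty open set. A residual subset of a product has residually many residual sections.

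For a metric relation \((d,E)\) over \(X\), \(U\subseteq X\) and \(r>0\), write
\[
U^r=\{\,x\in X\mid d(x,u)<r\ \text{for some}\ u\in U\,\}.
\]
The following is assumed throughout this section.

\begin{hyp}\label{h}
\begin{enumerate}[(i)]
\item \(d\) is lower semicontinuous on \(X\times X\);
\item \(U^r\) is open for every open \(U\) and every \(r>0\); and
\item there is a dense class of \(E\) such that all local classes of its points are somewhere dense.
\end{enumerate}
\end{hyp}

Let \(Z_r\) be the closure of \(\{\,(x,y)\mid d(x,y)<r\,\}\) in \(X\times X\). It is a Polish space, and \(Z_r\subseteq E\) by Hypothesis~\ref{h}-(i).

\begin{lemma}\label{l:Z}
If \(D\) is residual in \(X\), then \(Z_r\cap(D\times D)\) is residual in \(Z_r\).
\end{lemma}

\begin{proof}
By symmetry, it is enough to show that \(Z_r\cap(O\times X)\) is dense in \(Z_r\) when \(O\) is open and dense. If an open box \(U\times V\) meets \(Z_r\), then \(U\cap V^r\) is non-empty and open, so it meets \(O\). Hence \((U\cap O)\times V\) meets \(Z_r\).
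\end{proof}

Let \(G=S_\infty\). Fix a Polish \(G\)-space \(Y\), a Baire measurable invariant map \(\theta:X\to Y\), and a dense \(G_\delta\) set \(C_0\) such that \(\theta|_{C_0}\) is continuous. If \(T\subseteq Y\) is analytic, then so is \(C_0\cap\theta^{-1}(T)\), and therefore \(\theta^{-1}(T)\) has the Baire property.

\begin{defn}
Let \(W\) be an open subgroup of \(G\). An open set \(V\subseteq X\) is \emph{\(W\)-ergodic} if, for every \(W\)-invariant analytic \(T\subseteq Y\), the set \(\theta^{-1}(T)\) is meager in \(V\) or residual in \(V\).
\end{defn}

This property passes to open subsets of \(V\).

\begin{lemma}\label{l:01}
Every non-empty open set \(V_0\subseteq X\) contains a non-empty \(W\)-ergodic open set.
\end{lemma}

\begin{proof}
Since \(Z_1\subseteq E\) and \(W\) has countable index, \(Z_1\) is covered by countably many of the sets
\[
Q_g=\{\,(x,y)\in Z_1\mid\theta(y)\in Wg\cdot\theta(x)\,\},\qquad g\in G.
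\]
They have the Baire property in \(Z_1\) by Lemma~\ref{l:Z}, because \(Q_g\cap(C_0\times C_0)\) is analytic. The set \(Z_1\cap(X\times V_0)\) is non-empty and open in \(Z_1\). So there are \(g\in G\) and an open box \(U\times V\) that meets \(Z_1\), with \(V\subseteq V_0\), such that \(Q_g\) is residual in \(Z_1\cap(U\times V)\).

Take \(\epsilon\in(0,1)\) so small that the open set \(V'=V\cap U^{1-\epsilon}\) is non-empty. By Hypothesis~\ref{h}-(iii), some local class \(L=E(y_0,V',\epsilon)\) is dense in a non-empty open set \(V''\subseteq V'\). We show that \(V''\) is \(W\)-ergodic.

Let \(T\subseteq Y\) be \(W\)-invariant and analytic. Put \(A=\theta^{-1}(g^{-1}\cdot T)\) and \(B=\theta^{-1}(T)\), so that
\begin{equation}\label{e:AB}
x\in A\Longleftrightarrow y\in B\qquad\text{for all }(x,y)\in Q_g.
\end{equation}
Let \(A^*\) and \(B^*\) be the largest open sets in which \(A\) and \(B\), respectively, are residual.

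\begin{claim}\label{cl:AB}
If \(x\in U\), \(y\in V\) and \(d(x,y)<1\), then \(x\in A^*\Longleftrightarrow y\in B^*\).
\end{claim}

Suppose that \(y\in B^*\) and \(x\notin A^*\). The open set \(U\cap(V\cap B^*)^1\) contains \(x\), so \(A\) is not residual in it. Thus \(A\) is meager in some non-empty open subset \(U_1\) of it. The box \(U_1\times(V\cap B^*)\) meets \(Z_1\). By Lemma~\ref{l:Z}, residually many pairs \((x_1,y_1)\) of \(Z_1\) in this box satisfy \((x_1,y_1)\in Q_g\), \(x_1\notin A\) and \(y_1\in B\). This contradicts~\eqref{e:AB}. The other implication is symmetric, and Claim~\ref{cl:AB} follows.

Now let \(y,y'\in V'\) with \(d(y,y')<\epsilon\). Some \(x\in U\) has \(d(x,y)<1-\epsilon\), and then \(d(x,y')<1\). By Claim~\ref{cl:AB}, \(y\in B^*\) if and only if \(y'\in B^*\). Hence \(L\) is either contained in \(B^*\) or disjoint from it. In the first case \(B^*\) is dense in \(V''\), so \(B\) is residual in \(V''\). In the second case the open set \(B^*\) misses \(V''\), so \(B\) is meager in \(V''\).
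\end{proof}

\begin{theorem}[{Cf.\ \cite[Theorem~3.18]{Hjorth}, \cite[Section~5]{AC}}]\label{t:ergodic}
Under Hypothesis~\ref{h}, \(E\) is generically \(E_{S_\infty}^Y\)-ergodic for every Polish \(S_\infty\)-space \(Y\).
\end{theorem}

\begin{proof}
Let \(\theta\) and \(C_0\) be as above. The pointwise stabilizers \(W_n\) of \(\{0,\dots,n\}\) are open subgroups and form a neighborhood base at the identity of \(G\). For \(D\subseteq X\), let
\[
\Gamma(D)=\{\,(x,y,g)\in D\times D\times G\mid g\cdot\theta(x)=\theta(y)\,\}.
\]
For each \(\Omega\) in a countable base of \(X\times X\times G\), choose a residual set \(D_\Omega\) with \(\Gamma(D_\Omega)\cap\Omega=\emptyset\) if there is one, and put \(D_\Omega=X\) otherwise. By Lemma~\ref{l:01}, there is a dense \(G_\delta\) set \(C\subseteq C_0\cap\bigcap_\Omega D_\Omega\) whose points have \(W_n\)-ergodic neighborhoods for all \(n\). The set \(\Gamma=\Gamma(C)\) is closed in \(C\times C\times G\), and hence Polish. By the choice of the sets \(D_\Omega\),
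\begin{equation}\label{e:Gamma}
\Gamma\subseteq\overline{\Gamma(D)}\qquad\text{for every residual }D\subseteq X.
\end{equation}
Let \(p:\Gamma\to X\times X\) be the projection.

\begin{claim}\label{cl:p}
If an open set \(\Omega\) meets \(\Gamma\), then \(p(\Gamma\cap\Omega)\) is somewhere dense.
\end{claim}

Take \((x,y,g)\in\Gamma\cap\Omega\). There are \(W=W_n\) and \(W\)-ergodic open sets \(U\ni x\) and \(V\ni y\) such that \(U\times V\times WgW\subseteq\Omega\). Let \(U_1\subseteq U\) and \(V_1\subseteq V\) be non-empty open sets. The set \(\theta^{-1}(W\cdot\theta(U_1\cap C))\) contains \(U_1\cap C\), so it is residual in \(U\) by \(W\)-ergodicity. Likewise, \(\theta^{-1}(W\cdot\theta(V_1\cap C))\) is residual in \(V\). By~\eqref{e:Gamma}, there is \((x',y',g')\in U\times V\times WgW\) with \(g'\cdot\theta(x')=\theta(y')\) and with \(x'\) and \(y'\) in these two sets. Write
\[
\theta(x')=w\cdot\theta(x_1),\qquad\theta(y')=w'\cdot\theta(y_1),
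\]
where \(w,w'\in W\), \(x_1\in U_1\cap C\) and \(y_1\in V_1\cap C\). Then \((x_1,y_1,{w'}^{-1}g'w)\in\Gamma\cap\Omega\). So \(p(\Gamma\cap\Omega)\) is dense in \(U\times V\), which proves Claim~\ref{cl:p}.

Since \(E\) has a dense class, every non-empty open set \(O\subseteq X\times X\) meets some \(Z_r\). By Lemma~\ref{l:Z}, \(O\) then meets \(E\cap(C\times C)\), which is contained in \(p(\Gamma)\). Thus \(p^{-1}(O)\) is non-empty and open in \(\Gamma\), and so it is not meager. By Claim~\ref{cl:p}, \(p^{-1}\) takes closed nowhere dense sets to nowhere dense sets, and hence meager sets to meager sets. Therefore \(p(\Gamma)\cap O\) is not meager.

As \(O\) is arbitrary, the analytic set \(p(\Gamma)\) is residual. Its section over some \(x\) is then residual, and that section is contained in \(\theta^{-1}(G\cdot\theta(x))\).
\end{proof}

\begin{rem}
The use of a space of pairs like \(Z_r\) has precedents in \cite{AC} and \cite{LZ}. The notion of \(W\)-ergodic set is modeled on Rosendal's criterion for a residual orbit (see \cite{BMT}). Lemma~\ref{l:Z} and Claim~\ref{cl:p} say that certain projections are category-preserving in the sense of \cite[Appendix~A]{MT}.
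\end{rem}

\section{The supremum metric relation}\label{s:supremum}

Give \(C(\R)\) the compact-open topology, and let \(d_\infty(f,g)=\sup_t|f(t)-g(t)|\). This is a supremum of continuous functions of \((f,g)\), so it is lower semicontinuous. For open \(U\), the set \(U^r\) is a union of translates of \(U\), so it is open.

Each class is dense because the compactly supported functions are dense. Each class is meager because it is a countable union of closed \(d_\infty\)-balls, which are closed in \(C(\R)\) and miss the other, dense, classes. Finally, an open set \(U\ni f\) contains a convex open set \(V\ni f\). The segment from \(f\) to any \(g\in V\cap E_\infty(f)\) is a \(d_\infty\)-continuous path in \(V\), so \(E_\infty(f,U,\epsilon)\) is dense in \(V\).

Thus \(d_\infty\) is turbulent and satisfies Hypothesis~\ref{h}. By Theorem~\ref{t:ergodic}, Theorem~\ref{t:main} holds for \(d_\infty\).

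\section{The Gromov space}\label{s:Gromov}

From now on, \(M\) and \(N\) denote pointed metric spaces that are proper (closed balls are compact), or their classes in \(\MM_*\). For such spaces, compact means bounded. Base points are written \(o_M\), \(o_N\), and \(|u|\) is the distance from \(u\) to the base point. The symbol \(H\) denotes Hausdorff distance.

A metric \(D\) on \(M\sqcup N\) is \emph{admissible} if it extends \(d_M\) and \(d_N\). By definition,
\[
d_{GH}(M,N)=\inf_D\max\{D(o_M,o_N),H_D(M,N)\},
\]
with \(D\) admissible. The topology of \(\MM_*\) is defined as follows: a basic neighborhood of \(M\), given by \(R,r>0\), consists of those \(N\) for which some admissible \(D\) has \(D(o_M,o_N)<r\) and puts the \(R\)-ball about each base point within distance \(<r\) of the other space. We use the usual translation into correspondences (cf.\ \cite[Section~7.3]{BBI}).

\begin{defn}
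For \(0<R\le\infty\) and \(r\ge0\), an \emph{\((R,r)\)-matching} of \(M\) and \(N\) is a set \(S\subseteq M\times N\), containing \((o_M,o_N)\), such that:
\begin{enumerate}[(i)]
\item \(|d_M(u,u')-d_N(v,v')|\le r\) for all \((u,v),(u',v')\in S\); and
\item every point of \(M\) or \(N\) with \(|\cdot|<R\) occurs in some pair of \(S\).
\end{enumerate}
Let \(\NN_{R,r}(M)\) be the set of \(N\in\MM_*\) that have an \((R,r)\)-matching with \(M\).
\end{defn}

Matched points satisfy \(\bigl||u|-|v|\bigr|\le r\). Hence an \((R,r)\)-matching composed with an \((R,s)\)-matching is an \((R-r-s,r+s)\)-matching if \(R>r+s\).

If \(D\) is admissible as in the description of the topology, then the pairs with \(D(u,v)<r\) form an \((R,2r)\)-matching. Conversely, an \((R,2r)\)-matching \(S\) with \(r>0\) defines an admissible metric
\begin{equation}\label{e:D}
D(u,v)=r+\inf_{(u',v')\in S}\bigl(d_M(u,u')+d_N(v',v)\bigr),
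\end{equation}
in which matched points are at distance \(r\). Therefore the sets \(\NN_{R,r}(M)\), for finite \(R,r>0\), form a neighborhood base at \(M\), and
\[
d_{GH}(M,N)=\inf\{\,r>0\mid N\in\NN_{\infty,2r}(M)\,\}.
\]
In particular, \(M_k\to M\) if \(M_k\) and \(M\) have the same balls about the base point up to radii tending to \(\infty\).

\section{The GH metric relation}\label{s:GH}

The next four lemmas verify Hypothesis~\ref{h} for \(d_{GH}\). The idea of exchanging the remote part of a space, and that of joining spaces by paths, are taken from \cite[Section~9]{AC}. The linear interpolation used for the paths is the one that gives geodesics between compact spaces \cite{INT,CM}.

\begin{lemma}\label{l:lsc}
\(d_{GH}\) is lower semicontinuous.
\end{lemma}

\begin{proof}
Let \(M_k\to M\) and \(N_k\to N\), with \(d_{GH}(M_k,N_k)\le r\). By composition, there are \((R_k,r_k)\)-matchings \(S_k\) of \(M\) and \(N\) with \(R_k\to\infty\) and \(r_k\to2r\). Let \(S\) be the set of limits, along a fixed free ultrafilter, of sequences \((u_k,v_k)\in S_k\). For large \(k\), any given \(u\in M\) is matched by \(S_k\) with some \(v_k\). These points form a bounded sequence, which has a limit along the ultrafilter because \(N\) is proper. So \(u\) occurs in \(S\), and similarly so does every \(v\in N\). Hence \(S\) is an \((\infty,2r)\)-matching.
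\end{proof}

\begin{lemma}\label{l:open}
If \(U\subseteq\MM_*\) is open and \(r>0\), then \(U^r\) is open.
\end{lemma}

\begin{proof}
Let \(M\in U\), \(d_{GH}(M,N)<s<r\) and \(N_k\to N\). It must be shown that \(N_k\in U^r\) for large \(k\). By composition, for large \(k\) there are \((R_k+1,2s)\)-matchings of \(M\) and \(N_k\), with \(R_k\to\infty\). Give \(M\sqcup N_k\) the metric \(D\) of~\eqref{e:D}, with \(s\) in place of \(r\), and consider the proper subspace
\[
M_k=\{\,u\in M\mid|u|\le R_k\,\}\cup\{\,v\in N_k\mid|v|\ge R_k-2s\,\},
\]
with base point \(o_M\). Each point of \(M_k\setminus N_k\) is matched with a point of \(N_k\), and each point of \(N_k\setminus M_k\) is matched with a point of \(M_k\). So the pairs in \(M_k\times N_k\) at \(D\)-distance \(\le s\) form an \((\infty,2s)\)-matching, and \(d_{GH}(M_k,N_k)<r\). Moreover \(M_k\) and \(M\) have the same open ball of radius \(R_k-3s\) about \(o_M\). Thus \(M_k\to M\), and \(M_k\in U\) for large \(k\).
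\end{proof}

\begin{lemma}\label{l:dense}
Every class of \(E_{GH}\) is dense.
\end{lemma}

\begin{proof}
Given \(M\), \(N\) and \(k\ge1\), let \(N_k=\{\,v\in N\mid|v|\le k\,\}\sqcup M\), with base point \(o_N\), where the distance from \(v\) to \(u\in M\) is \(|v|+k+|u|\). Then \(N_k\) is proper and \(N_k\to N\). Also \(d_{GH}(M,N_k)<\infty\), because \(N_k\setminus M\) is bounded.
\end{proof}

\begin{lemma}\label{l:path}
If \(M\) is unbounded, then every local class of \(M\) is somewhere dense.
\end{lemma}

\begin{proof}
An open set \(U\ni M\) contains some \(\NN_{R,r}(M)\) with \(R<\infty\). By Lemma~\ref{l:dense}, it suffices to join \(M\) to any \(N\in\NN_{R,r}(M)\cap E_{GH}(M)\) by a \(d_{GH}\)-continuous path in \(\NN_{R,r}(M)\). Note that \(N\) is unbounded too.

Let \(M'\subseteq M\) and \(N'\subseteq N\) be defined by \(|\cdot|\ge R\). Take an \((R,r)\)-matching of \(M\) and \(N\), discard its pairs in \(M'\times N'\), and pass to the closure. The result is a compact \((R,r)\)-matching \(S\). Take also an admissible metric \(D\) with \(H_D(M,N)<\infty\). Since \(M'\) and \(N'\) are non-empty and have bounded complements, \(H_D(M',N')<c\) for some finite \(c\). We may assume that \(D\le c\) on \(S\). Then
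\[
\Sigma=S\cup\{\,(u,v)\in M'\times N'\mid D(u,v)\le c\,\}
\]
is a closed \((\infty,2c)\)-matching.

For \(0<t<1\), let \(M_t\) be the set \(\Sigma\) with base point \((o_M,o_N)\) and metric \((1-t)d_M+t\,d_N\). It is proper because \(\Sigma\) is closed in \(M\times N\). Put \(M_0=M\) and \(M_1=N\). The identity of \(\Sigma\) and its two projections show that \(d_{GH}(M_t,M_{t'})\le c\,|t-t'|\) for all \(t,t'\in[0,1]\). For \(0<t<1\), the points of \(\Sigma\setminus S\) are at distance \(\ge R\) from the base point of \(M_t\). Hence \(\{\,(u,(u,v))\mid(u,v)\in S\,\}\) is an \((R,r)\)-matching of \(M\) and \(M_t\), as required.
\end{proof}

Theorem~\ref{t:ergodic} now gives the following.

\begin{cor}\label{c:GH}
\(E_{GH}\) is generically \(E_{S_\infty}^Y\)-ergodic for every Polish \(S_\infty\)-space \(Y\).
\end{cor}

\section{The QI metric relation}\label{s:QI}

Let \(d_{\mathrm{Lip}}(M,N)\) be the infimum of those \(r\ge0\) for which there is a pointed \(e^r\)-bi-Lipschitz bijection \(M\to N\). As in \cite{AC}, \(d_{QI}\) is the largest pseudo-metric, with infinite values allowed, that is bounded above by both \(d_{GH}\) and \(d_{\mathrm{Lip}}\). Its equivalence relation is \(E_{QI}\).

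Since \(d_{QI}\le d_{GH}\), the classes and local classes of \(d_{QI}\) contain those of \(d_{GH}\), and every invariant map for \(E_{QI}\) is invariant for \(E_{GH}\). So Lemmas~\ref{l:dense} and~\ref{l:path} and Corollary~\ref{c:GH} also hold for \(d_{QI}\). It remains to treat meagerness and the local classes of compact spaces.

Let \(\Lambda(M)=\{\,\log(1+|u|)\mid u\in M\,\}\subseteq\R\). The Hausdorff distance between \(\Lambda(M)\) and \(\Lambda(N)\) is at most \(2d_{GH}(M,N)\), and at most \(d_{\mathrm{Lip}}(M,N)\). By the maximality of \(d_{QI}\),
\begin{equation}\label{e:Lambda}
H(\Lambda(M),\Lambda(N))\le2\,d_{QI}(M,N).
\end{equation}
For a compact interval \(I\) and \(a>0\), let
\[
F_I=\{\,M\mid\Lambda(M)\cap I\ne\emptyset\,\},\qquad K_a=\{\,M\mid\Lambda(M)\subseteq[0,a]\,\}.
\]
These sets are closed in \(\MM_*\), because points paired by an \((R,r)\)-matching satisfy \(\bigl||u|-|v|\bigr|\le r\) and, for \(F_I\), because the limit space is proper. By Lemma~\ref{l:dense}, the bounded spaces and the unbounded spaces both form dense sets. Hence each \(K_a\) is nowhere dense, and the unbounded spaces form a dense \(G_\delta\) set, which is saturated by~\eqref{e:Lambda}.

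\begin{prop}\label{p:meager}
The classes of \(E_{QI}\), and therefore those of \(E_{GH}\), are meager.
\end{prop}

\begin{proof}
The class of a bounded space is contained in \(\bigcup_{n\ge1}K_n\). If \(M\) is unbounded, then~\eqref{e:Lambda} gives
\[
E_{QI}(M)\subseteq\bigcup_{n\ge1}\ \bigcap_{a\in\Lambda(M)}F_{[a-n,a+n]}.
\]
Each of these intersections is closed and contains no bounded space, so it is nowhere dense.
\end{proof}

\begin{prop}\label{p:compact}
Every compact \(M\) has a nowhere dense local class for \(d_{QI}\), and therefore also for \(d_{GH}\).
\end{prop}

\begin{proof}
Take \(a\) with \(\Lambda(M)\subseteq[0,a)\), and let \(U=\MM_*\setminus F_{[a,a+1]}\), an open set containing \(M\). Suppose that \(\Lambda(N)\subseteq[0,a)\), \(N'\in U\) and \(d_{QI}(N,N')<1/2\). Then \(\Lambda(N')\subseteq[0,a+1)\) by~\eqref{e:Lambda}, and so \(\Lambda(N')\subseteq[0,a)\) because \(N'\in U\). By induction on the number of steps, \(E_{QI}(M,U,1/2)\subseteq K_a\).
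\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\begin{rem}
Proposition~\ref{p:compact} contradicts part~(i) of \cite[Theorem~1.1]{AC}. The gap is in the last lemma of Section~9 of that paper, where the path ends at \(N\) only if every point of \(N\) has a partner in \(M\). When \(M\) is compact, a remote point of \(N\) need not have one. In Lemma~\ref{l:path} above, such partners exist because \(M'\ne\emptyset\).
\end{rem}

\end{document}
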